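# Optimal mixing of the low-temperature random-cluster dynamics on random regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Delta\ge3$, let $q\ge1$ be real, and let $p>p_{\mathsf s}=q/(\Delta+q-2)$. We prove that, with high probability, the random-cluster Glauber dynamics on a random $\Delta$-regular graph with $n$ vertices has worst-case mixing time $\Theta(n\log n)$ and relaxation time $\Theta(n)$. The best previous mixing bound for this range of $p$ was $n^{1+o(1)}$, and it required $q>2$. We prove the same optimal bounds for the wired tree.

## 1. Introduction

The random-cluster measure on a graph $G=(V,E)$ with $n$ vertices and $m$ edges is
$$\mu(\omega)\propto p^{|\omega|}(1-p)^{m-|\omega|}q^{k(\omega)},\qquad \omega\subseteq E,$$
where $k(\omega)$ is the number of components of $(V,\omega)$. A step of the Glauber dynamics resamples a uniformly chosen edge $e$. The edge becomes open with probability $p$ if its endpoints are connected in $\omega\setminus\{e\}$, and with probability $\hat p=p/(p+q(1-p))$ otherwise. We write $t_{\rm mix}$ for the worst-case total-variation mixing time and $t_{\rm rel}$ for the inverse spectral gap.

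Put $d=\Delta-1$. Häggström's threshold [Hä] is $p_{\mathsf s}=q/(\Delta+q-2)$, and $p>p_{\mathsf s}$ is equivalent to $d\hat p>1$.

### Previous results

On the random $\Delta$-regular graph, Blanca and Gheissari [BG21] proved $t_{\rm mix}=\Theta(n\log n)$ below the tree uniqueness threshold $p_{\mathsf u}\le p_{\mathsf s}$. For integer $q\ge3$, mixing is exponentially slow on $(p_{\mathsf u},p_{\mathsf s})$ [CGG+]. Above $p_{\mathsf s}$ the following was known.

- Mixing is polynomial for sufficiently large $p$ [BG25], and for $q=2$ on every graph [GJ].
- Blanca, Gheissari, Park and Zhang [BGPZ] proved uniqueness on the infinite wired tree. They also proved $t_{\rm mix}\le n(\log n)^{O(\log\log n)}$ on the random regular graph when $q\ge C\log\Delta$.
- Li [Li] proved $t_{\rm mix}\le n^{1+o(1)}$ for all $q>2$.

For $q>2$ and a wider range of $p$, Galanis and Štefankovič [GŠ] proved convergence within a phase in $n^{3/2+o(1)}$ steps from an extremal start.

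On the finite wired tree, the known bounds were $n(\log n)^{O(\log\log n)}$ for real $q>1$ and $p>p_{\mathsf s}$ [BGPZ], and $O(n\log n)$ for integer $q$ [BCŠV].

### New results

We use two deterministic properties of $G$, with constants $K,\eta>0$.

- **(G1)** Every set of $s$ vertices, $1\le s\le n/2$, spans at most $s+Ks/\log(n/s)$ edges.
- **(G2)** Every set of $s\le n/2$ vertices has at least $\eta s$ edges leaving it.

**Theorem 1.** *Fix $\Delta\ge3$, real $q\ge1$, $p\in(p_{\mathsf s},1)$ and $K,\eta>0$. There is $C_0$ such that, for large $n$, every $\Delta$-regular graph on $n$ vertices satisfying (G1) and (G2) has*
$$\left(\tfrac12-o(1)\right)m\log m\le t_{\rm mix}\le C_0\,n\log n,\qquad m\le t_{\rm rel}\le C_0\,n .$$
*In particular, these bounds hold with probability $1-o(1)$ for the random $\Delta$-regular graph.*

**Theorem 2.** *For the same $\Delta,q,p$, the same bounds hold on the complete $d$-ary or $\Delta$-regular tree with $n$ vertices and all leaves wired.*

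These theorems sharpen Theorems 1.3 and 1.2 of [BGPZ], and the theorem of [Li], to the optimal order. Theorem 1 also removes the restrictions on $q$. For $1<q<2$ we know of no earlier polynomial bound on random regular graphs covering all $p>p_{\mathsf s}$.

Together with [BG21], Theorem 1 gives $t_{\rm mix}=\Theta(n\log n)$ for every $q\ge1$ and every $p\notin[p_{\mathsf u},p_{\mathsf s}]$. For $q\le2$ the excluded interval is a single point.

### Method

As in [MS] and [Li], we use the censoring inequality [PW] to contract a measure of disagreement between the two extremal chains. The proofs in [BGPZ, Li] use balls of radius $\Theta(\log n)$ and wait for the dynamics to mix inside them. We use balls of bounded radius, which creates two difficulties.

First, the boundary condition of a ball depends on distant edges. Sections 3 and 4 charge discrepancies in it to a family of increasing observables, losing only a constant factor.

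Second, a positive fraction of bounded balls have poorly wired boundaries, and the remaining disagreements might sit exactly there. Section 5 excludes this by going backwards in time while enlarging the ball. This is the main new step.

The tree recursion in Section 6 is that of [BGPZ], in logarithmic coordinates. The use of two radii to handle short cycles also appears in [Li].

## 2. Preliminaries

Constants depend only on $\Delta,p,q,K,\eta$, and $n$ is large. Until Section 8, $G$ is $\Delta$-regular and satisfies (G1) and (G2).

**Lemma 3.** *For suitable $K,\eta$ depending on $\Delta$, the random $\Delta$-regular graph satisfies (G1) and (G2) with probability $1-o(1)$.*

*Proof.* For (G2) see [Bo]. For (G1) we may use the configuration model. The case $s>n/4$ is trivial if $K\ge\Delta$.

For a fixed set of size $s\le n/4$, reveal the partners of its half-edges one at a time. Each partner lies in the set with conditional probability at most $2s/n$. So the set spans at least $j$ edges with probability at most $4^{\Delta s}(s/n)^j$.

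Take $j=s+\lfloor Ks/\log(n/s)\rfloor+1$, so that $j-s\ge\frac12+\frac{Ks}{2\log(n/s)}$. A union bound over sets of size $s$ gives $(4^\Delta e^{1-K/2})^s\sqrt{s/n}$. For large $K$ the sum over $s$ is $o(1)$. ∎

### Coupling and censoring

We work in continuous time. Each edge has a rate-one Poisson clock with independent uniform marks in $[0,1]$. At a ring, the edge is set open exactly when the mark is at most its current opening probability. This couples all initial states monotonically. Let $X_t\supseteq Y_t$ be the chains started from $E$ and $\emptyset$, and put
$$\delta_t(f)=\mathbb E f(X_t)-\mathbb E f(Y_t).$$

For $\Lambda\subseteq E$, let $P^\Lambda_s$ be the semigroup that uses only the clocks in $\Lambda$. Its limit $\mu_\Lambda f=\lim_{s\to\infty}P_s^\Lambda f$ is the conditional expectation given $\omega\setminus\Lambda$. Both operators preserve increasing functions.

We use the following result of Peres and Winkler [PW, Theorem 1.1 and Lemma 2.1]. In a monotone system started from the top state, any fixed sequence of heat-bath updates produces a law with increasing density relative to $\mu$, and omitting updates makes that law stochastically larger. The symmetric statement holds from the bottom state. Conditioning on the ringing times gives, for increasing $f$,
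$$\delta_{t+s}(f)\le\delta_t(P_s^\Lambda f),\qquad \delta_t(\mu_\Lambda f)\le\delta_t(f).\tag{1}$$

Fix $T_0$ so that $a:=\hat p(1-e^{-T_0})>1/d$. In a time window of length $T_0$, call an edge *fresh* if it rings and its last mark is at most $\hat p$. The fresh edges form a Bernoulli$(a)$ percolation, independent of everything before the window. A fresh edge whose clock is in use is open at the end of the window.

Call a random configuration *$a$-tolerant* if each edge is open with conditional probability at least $a$, given all other edges. Bernoulli$(a)$ percolation and $\mu$ are $a$-tolerant. So is $X_t$, because its density relative to $\mu$ is increasing.

### Balls

Let $B_r(v)$ and $\Sigma_r(v)$ be the sets of vertices at distance at most $r$ and exactly $r$ from $v$. Let $\Lambda_r(v)$ be the set of edges meeting $B_{r-1}(v)$. We abbreviate these to $B,\Sigma,\Lambda$. Each has size at most $3d^r$.

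A *ball* is a pair $(v,r)$ with $1\le r\le r_*:=(\log n)^{1/3}$. The *contacts* of a cluster of $\omega\setminus\Lambda$ are its vertices in $\Sigma$.

Given $\omega\setminus\Lambda$, the law under $\mu$ of the edges in $\Lambda$ is the random-cluster measure on $(B,\Lambda)$ with the contacts of each cluster wired together. Coarser wirings give stochastically larger laws [Gr, Chapter 4].

For $r\le2\sqrt{\log n}$, the graph $(B,\Lambda)$ has **at most one edge outside a breadth-first tree** rooted at $v$. Indeed, two such edges and the tree paths from their endpoints to $v$ would give $s\le4r+1$ vertices spanning at least $s+1$ edges, contrary to (G1).

## 3. Geometry of tolerant configurations

A vertex set $C$ is *$\omega$-connected* if it induces a connected subgraph of $(V,\omega)$. Let $\partial_\omega C$ be the set of open edges leaving $C$, and let $E(C)$ be the set of edges of $G$ inside $C$.

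The next lemma fixes a constant $\kappa$. A cluster is *large* if it has at least $\kappa n$ vertices, and *small* otherwise. Part (i) is a finite form of anchored expansion (compare [CP]), and part (ii) uses sprinkling as in [ABS].

**Lemma 4.** *There are $\epsilon,\kappa,\rho\in(0,\frac14)$ and $K_0$, with*
$$\frac{2K}{\log(1/(2\kappa))}\le\frac\epsilon4,\qquad \rho\le\frac{\epsilon\kappa}3,\tag{2}$$
*such that every $a$-tolerant $\omega$ has the following properties with probability at least $1-n^{-12}$. Here $L=K_0\log n$.*

*(i) Every $\omega$-connected $C$ with $L\le|C|\le2\kappa n$ has $|\partial_\omega C|\ge\epsilon|C|$.*

*(ii) For every $R\subseteq E$ with $|R|\le\rho n$, the configuration $\omega\setminus R$ has at most one large cluster.*

*Proof.* (i) We choose $\epsilon$ below, and then $\kappa$ satisfying (2). By (G1), $|E(C)|\le(1+\epsilon)|C|$ whenever $|C|\le2\kappa n$.

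Fix a vertex $u$, a size $s\in[L,2\kappa n]$, and $I\subseteq\{1,\dots,\Delta s\}$ with $|I|\le\epsilon s$. Grow a vertex set from $\{u\}$ as follows. At step $i$, examine the first unexamined edge meeting the set, in a fixed order. If it is open and $i\notin I$, add its endpoints. Stop when no such edge remains.

Suppose $C\ni u$ has size $s$ and violates (i). Let $I$ consist of the steps at which edges of $\partial_\omega C$ come up. The exploration then examines exactly the edges meeting $C$. There are $\Delta s-|E(C)|\ge(d-\epsilon)s$ of them, and at most $(1+2\epsilon)s$ are open.

For fixed $u,s,I$, each examined edge is open with conditional probability at least $a>1/d$. By Chernoff's bound, this outcome has probability at most $e^{-2c_0s}$, with $c_0>0$ uniform over all small $\epsilon$. Choose $\epsilon$ so small that there are at most $e^{c_0s}$ sets $I$. Summing over $u$ and $s\ge L$ gives at most $n^{-13}$ when $K_0$ is large.

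(ii) Let $Q$ be an independent Bernoulli$(\sigma)$ set of edges, where $\sigma=\epsilon\kappa/(3\Delta)$. With probability $1-e^{-\Omega(n)}$ we have $|Q|\le\epsilon\kappa n/3$. Put $\omega_1=\omega\setminus Q$. Given $\omega_1$, the law of $\omega$ is its original law restricted to supersets of $\omega_1$ and reweighted by $\sigma^{|\omega\setminus\omega_1|}$. This conditional law is $\sigma a$-tolerant.

Condition on $\omega_1$, and fix $R$ and two large clusters of $\omega_1\setminus R$. By (G2) and Menger's theorem, they are joined in $G$ by at least $\eta\kappa n$ edge-disjoint paths. At most $\eta\kappa n/2$ of these are longer than $\Delta/(\eta\kappa)$. If $\rho\le\eta\kappa/4$, at least $\eta\kappa n/4$ of the short paths avoid $R$. The probability that none of them is open in $\omega$ is at most $e^{-c_1n}$, where $c_1>0$ does not depend on $\rho$.

For small $\rho$ we can take a union bound over $R$ and over the at most $\kappa^{-2}$ pairs of large clusters. So, with probability $1-e^{-\Omega(n)}$, for every $R$ all large clusters of $\omega_1\setminus R$ lie in one cluster of $\omega\setminus R$.

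It remains to show, assuming (i) and the bound on $|Q|$, that each large cluster of $\omega\setminus R$ contains a large cluster of $\omega_1\setminus R$. If not, it is a union of small clusters of $\omega_1\setminus R$. Adding these one at a time gives an $\omega$-connected set of size between $\kappa n$ and $2\kappa n$. Its open boundary lies in $R\cup Q$, which has fewer than $\epsilon\kappa n$ edges. This contradicts (i). ∎

Call $\omega$ *good* if it satisfies (i) and (ii), and $\omega\cup\Lambda$ satisfies (i) for every ball. If $\omega$ is $a$-tolerant, so is each $\omega\cup\Lambda$. Hence
$$\mathbb P(\omega\text{ is not good})\le n^{-10}\quad\text{for every $a$-tolerant }\omega.\tag{3}$$

**Lemma 5.** *There is an integer $M\ge12/\epsilon$ such that the following holds for every ball and every nonempty $H\subseteq V\setminus B_{r-1}(v)$ with $|H|\le\kappa n$.*

*(a) If $\Lambda(H)$ is the set of edges of $\Lambda$ meeting $H$, then $|E(H)|+|\Lambda(H)|\le(1+\epsilon/4)|H|+1$.*

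*(b) Suppose $|H|\le L$ and $H$ is a union of clusters of some $\omega\setminus\Lambda$, each with at least two contacts. Then $|H\cap\Sigma|\le M$.*

*Proof.* Put $k=|H\cap\Sigma|$, so that $k\le|\Lambda(H)|\le\Delta k$. Let $P\subseteq B_{r-1}(v)$ consist of $v$ and the vertices of one shortest path from $v$ to the inner endpoint of each edge in $\Lambda(H)$. Then $P$ is connected and $|P|\le\min(1+\Delta rk,\,3d^r)$. Applying (G1) to $H\cup P$, of size $s$, gives
$$|E(H)|+|\Lambda(H)|\le|H|+1+\frac{Ks}{\log(n/s)}.\tag{4}$$

If $|H|\le\sqrt n$, then $s\le\min((\Delta r+2)|H|,\,2\sqrt n)$, so the last term is $o(|H|)$. Otherwise $s\le2|H|\le 2\kappa n$, and (2) bounds the last term by $\epsilon|H|/4$. This proves (a).

In (b) we have $|E(H)|\ge|H|-k/2$. So (4) gives $k/2\le1+2K(L+1+\Delta rk)/\log n$. Since $r=o(\log n)$, this bounds $k$ by a constant. ∎

**Lemma 6.** *Let $X$ be good, and put $s_*=\exp((\log n)^{2/5})$.*

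*(a) For every ball, each small cluster of $X\setminus\Lambda$ has at most $s_*$ vertices. In particular, a union of $|B|$ such clusters has fewer than $\kappa n$ vertices.*

*(b) For fixed $r$ and large $n$, the small clusters of $X\setminus\Lambda$ with at least two contacts have at most $M$ contacts in total.*

*(c) For every $Y\subseteq X$ there is $U\subseteq V$ with $|U|\le(2/\rho)|X\setminus Y|$ and the following property. Either $U=V$, or, for every ball, $Y\setminus\Lambda$ has at most one large cluster and each of its small clusters has at most $M$ contacts outside $U$.*

*Proof.* (a) The open boundary of such a cluster lies in $\Lambda$. By (i), its size is at most $\max(L,|\Lambda|/\epsilon)\le s_*$.

(b) Let $H$ be the union of these clusters. The set $B\cup H$ is $(X\cup\Lambda)$-connected and has size $n^{o(1)}$. Every open edge leaving it starts in $\Sigma$, so there are at most $3\Delta d^r<\epsilon L$ such edges. Property (i) for $X\cup\Lambda$ forces $|B\cup H|<L$. Now apply Lemma 5(b).

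(c) If $|X\setminus Y|\ge\rho n/2$, take $U=V$. Otherwise (ii), with $R=(X\setminus Y)\cup\Lambda$, shows that each $Y\setminus\Lambda$ has at most one large cluster.

Start from $U=\emptyset$. As long as some ball has a cluster $C$ of $Y\setminus\Lambda$ with $L\le|C|<\kappa n$ and $|C\setminus U|\ge M$, add $C$ to $U$. Write $\iota_\omega(U)$ for the number of edges of $\omega$ meeting $U$.

Consider one step, and put $H=C\setminus U$. An edge of $Y$ that meets $H$ but not $U$ lies in $E(H)\cup\Lambda(H)$. By Lemma 5(a) and $|H|\ge12/\epsilon$, there are at most $(1+\epsilon/3)|H|$ such edges. So $\iota_Y(U)\le(1+\epsilon/3)|U|$ at all times.

Each $X$-connected component $C'$ of $U$ has at least $L$ vertices and at least $|C'|-1$ open edges inside it. If $|U|\le2\kappa n$, then by (i) it also has at least $\epsilon|C'|$ open edges to $V\setminus U$. In that case
$$|X\setminus Y|\ge\iota_X(U)-\iota_Y(U)\ge\left(\tfrac{2\epsilon}3-\tfrac1L\right)|U|\ge\tfrac\epsilon2|U|,$$
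and hence $|U|<\rho n/\epsilon<\kappa n$. Each step adds fewer than $\kappa n$ vertices, so by induction these inequalities hold until the process stops.

At that point, every small cluster of size at least $L$ has fewer than $M$ vertices outside $U$. Clusters of size below $L$ have at most $M$ contacts, by Lemma 5(b). ∎

## 4. Charging boundary discrepancies

For $u\in V$ and $S\subseteq V$, define the increasing function
$$g_{u,S}(\omega)=\mathbf 1\{\text{the cluster of $u$ in $\omega$ is large or meets }S\}.$$
Let $\mathcal O_u$ consist of all the $g_{u,S}$ and the indicators $\mathbf 1\{e\in\omega\}$ for $e\ni u$. Put
$$b_t(u)=\max_{f\in\mathcal O_u}\delta_t(f),\qquad D(t)=\sum_{u\in V}b_t(u).$$
Then $D(t)\le n$ and $\mathbb E|X_t\setminus Y_t|\le\Delta D(t)$. We will show that $D$ decays exponentially.

Fix a ball and a set $S$. The *view* of $\omega$ consists of:

- the configuration $\omega\cap\Lambda$;
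- the partition of $\Sigma$ by the clusters of $\omega\setminus\Lambda$;
- the set of $u\in\Sigma$ whose cluster in $\omega\setminus\Lambda$ is large;
- the set of $u\in\Sigma$ whose cluster in $\omega\setminus\Lambda$ is large or meets $S$.

**Lemma 7.** *Let $X$ be good, and let $Y\subseteq X$ have the same view as $X$ at $(v,r)$. Apply the same updates in $\Lambda$ to both, obtaining $X'$ and $Y'$. Then $X'\cap\Lambda=Y'\cap\Lambda$ and $g_{v,S}(X')=g_{v,S}(Y')$. If $r\ge2$, then $X'$ and $Y'$ have the same view at $(v,r-1)$.*

*Proof.* Updates in $\Lambda$ depend only on the first two items of the view, so $X'\cap\Lambda=Y'\cap\Lambda$.

Let $\Lambda'$ be $\emptyset$ or $\Lambda_{r-1}(v)$, and consider the clusters of a vertex of $B$ in $X'\setminus\Lambda'$ and in $Y'\setminus\Lambda'$. They contain the same vertices of $B$. They are the unions of the clusters of those vertices in $X\setminus\Lambda$ and $Y\setminus\Lambda$, respectively. By Lemma 6(a), such a union is large only if one of its parts is. So both clusters are large or both are small. If both are small, then both or neither meet $S$. ∎

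For $Y\subseteq X$ and $u\in\Sigma$, let $C\subseteq C'$ be the clusters of $u$ in $Y\setminus\Lambda$ and $X\setminus\Lambda$. Call $u$ *discrepant* if $C$ is small and
$$C'\text{ is large},\quad\text{or } C'\text{ has more contacts than }C,\quad\text{or } C'\text{ meets $S$ and $C$ does not}.\tag{5}$$
If $Y\setminus\Lambda$ has more than one large cluster, we declare all of $\Sigma$ discrepant.

Let $N_{v,r,S}(X,Y)$ be the number of discrepant vertices plus $|(X\setminus Y)\cap\Lambda|$. If the views differ, then $N_{v,r,S}\ge1$.

**Lemma 8.** *There is $C_1$ such that, for all $t\ge0$, all $1\le r\le r_*$ and all sets $(S_v)_{v\in V}$,*
$$\sum_v\mathbb E\,N_{v,r,S_v}(X_t,Y_t)\le C_1d^r\left(D(t)+n^{-9}\right).$$

*Proof.* By (3), the event that $X_t$ is not good contributes $O(d^rn^{-9})$. Each edge lies in $O(d^r)$ of the sets $\Lambda_r(v)$, so the edge terms contribute $O(d^rD(t))$.

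Suppose $X_t$ is good, and take $U$ from Lemma 6(c). For a fixed ball and $u\in\Sigma$, let $\mathcal E_u$ be the event that $C$ is small, $C$ has at most $2M$ contacts, and (5) holds. A small cluster with more than $2M$ contacts has at least half of them in $U$. Hence, whether or not $U=V$, the number of discrepant vertices is at most
$$2|U\cap\Sigma|+\sum_{u\in\Sigma}\mathbf 1_{\mathcal E_u}.$$
Each vertex lies on at most $3d^r$ spheres of radius $r$, and $|U|=O(|X_t\setminus Y_t|)$. It therefore suffices to prove $\mathbb P(\mathcal E_u)=O(b_t(u))$, uniformly in the ball.

Let $S'$ be an independent random set, equal to $S_v$ with probability $1/2$ and to a uniform subset of $\Sigma$ otherwise. On $\mathcal E_u$, with conditional probability at least $2^{-2M-2}$, the set $S'$ misses $C$ while $C'$ is large or meets $S'$. When this happens,
$$\mu_\Lambda g_{u,S'}(X_t)=1,\qquad \mu_\Lambda g_{u,S'}(Y_t)\le1-(1-p)^{2M\Delta}.$$
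The second bound holds because closing all edges of $\Lambda$ at the contacts of $C$ makes $C$ the whole cluster of $u$.

The difference $\mu_\Lambda g_{u,S'}(X_t)-\mu_\Lambda g_{u,S'}(Y_t)$ is always nonnegative. Taking expectations and using (1),
$$2^{-2M-2}(1-p)^{2M\Delta}\,\mathbb P(\mathcal E_u)\le\max_{S'}\delta_t(\mu_\Lambda g_{u,S'})\le b_t(u).\qquad∎$$

## 5. Discrepancies at poorly wired boundaries

Put $\lambda=(1+ad)/2$, so that $1<\lambda<ad$. Fix $c>0$ and $k_0$ such that
$$\mathbb P\big(\mathrm{Bin}(dj-2,a)<\lambda j\big)\le e^{-4cj}\qquad\text{for all integers }j\ge k_0.$$

A *$k$-family* at $(v,r)$ is a nonempty family $\mathcal F$ of at most $e^{ck}$ subsets of $\Sigma_r(v)$, each of size at least $k$. We say that $\omega$ *fails* $\mathcal F$ if no single large cluster of $\omega\setminus\Lambda_r(v)$ meets every member of $\mathcal F$. This is a decreasing event.

Let $\xi$ be Bernoulli$(a)$ percolation. For $F\subseteq\Sigma_r(v)$, let $F'$ be the set of vertices of $\Sigma_{r+1}(v)$ joined to $F$ by an edge of $\xi$. Put $\mathcal F'=\{F':F\in\mathcal F\}$. If $r+1\le2\sqrt{\log n}$, then $F$ has at least $d|F|-2$ children in a breadth-first tree. So, for a $k$-family $\mathcal F$ with $k\ge k_0$,
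$$\mathbb P\big(\mathcal F'\text{ is not a $\lambda k$-family at }(v,r+1)\big)\le e^{-3ck}.\tag{6}$$

Define
$$\Gamma(r,k,t)=\sum_v\max_{S,\mathcal F}\ \mathbb P\big(Y_t\text{ fails }\mathcal F,\text{ and the views of $X_t,Y_t$ at $(v,r)$ differ}\big).$$
The maximum is over $S\subseteq V$ and $k$-families at $(v,r)$, and is zero if there are none. Put $J=\lceil2\log_\lambda\log n\rceil$.

**Proposition 9.** *There is $r_0$ such that, for each fixed $r\ge r_0$, all large $n$ and all $t\ge(J+1)T_0$,*
$$\Gamma(r,r^2,t)\le\sum_{j=1}^J16^{-j}D(t-jT_0)+n^{-8}.$$

*Proof.* **Step 1: one step back in time.** We claim that there is $C_2\ge1$ such that, for $r+1\le r_*$, $k\ge k_0$ and $t\ge T_0$,
$$\Gamma(r,k,t)\le C_2d^{2r}\Big[\Gamma(r+1,\lambda k,t-T_0)+e^{-3ck}D(t-T_0)+n^{-9}\Big].\tag{7}$$

Fix $v$, $S$ and $\mathcal F$. Let $\Psi(\omega)$ be the sum of the following four counts in the view of $\omega$: the closed edges of $\Lambda$, the blocks of the partition, and the vertices of $\Sigma$ missing from each of the two distinguished sets. Then $\Psi$ is decreasing and $1\le\Psi\le12d^r$. If $Y\subseteq X$ have different views, then $\Psi(Y)\ge\Psi(X)+1$.

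The function $\Phi=\Psi\cdot\mathbf 1\{\omega\text{ fails }\mathcal F\}$ is decreasing and depends only on the view. Let $\chi(X,Y)$ be the indicator that $Y$ fails $\mathcal F$ and the views differ. For $Y\subseteq X$,
$$\chi(X,Y)\le\Phi(Y)-\Phi(X)\le12d^r\chi(X,Y).$$

Obtain $(X',Y')$ from $(X_{t-T_0},Y_{t-T_0})$ by using only the clocks in $\Lambda_{r+1}(v)$ during $(t-T_0,t]$. Applying (1) to $-\Phi$ gives
$$\mathbb E\chi(X_t,Y_t)\le12d^r\,\mathbb E\chi(X',Y').$$

Form $\mathcal F'$ from the fresh edges of this window. It is independent of $(X_{t-T_0},Y_{t-T_0})$. Suppose that $\chi(X',Y')=1$ and that $X_{t-T_0}$ is good. Then two things hold.

- The views at $(v,r+1)$ differ at time $t-T_0$, by Lemma 7.
- $Y_{t-T_0}$ fails $\mathcal F'$. Otherwise a large cluster meeting every $F'$ would be joined to every $F$ by fresh edges of $\Lambda_{r+1}(v)\setminus\Lambda_r(v)$, and these are open in $Y'$.

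Condition on $\mathcal F'$. If it is a $\lambda k$-family, the probability of these two events is at most the summand for $v$ in $\Gamma(r+1,\lambda k,t-T_0)$. By (6), the other case has probability at most $e^{-3ck}$. In that case we bound the probability that the views differ by $\mathbb E N_{v,r+1,S}(X_{t-T_0},Y_{t-T_0})$. Summing over $v$ and using (3) and Lemma 8 proves (7).

**Step 2: large $k$.** We claim that, for $r\le r_*$, $k\ge(\log n)^2$ and $t\ge T_0$,
$$\Gamma(r,k,t)\le2n^{-9}.\tag{8}$$
The configuration $Y_t$ contains the set $\xi$ of fresh edges of the last window. So it suffices to show that $\xi$ fails a given $k$-family $\mathcal F$ with probability at most $2n^{-10}$.

Apply (6) at $i=\lfloor\sqrt{\log n}\rfloor$ successive radii, which use disjoint sets of edges. Except with probability $ie^{-3ck}\le n^{-10}$, every $F\in\mathcal F$ is joined in $\xi\setminus\Lambda$ to at least $\lambda^i$ vertices. Then $F$ meets a cluster of $\xi\setminus\Lambda$ of size at least $\lambda^i/(3d^r)>s_*$. If $\xi$ is good, this cluster is large by Lemma 6(a), and it is the same for every $F$ by (ii). Together with (3), this proves (8).

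**Step 3: iteration.** Put $\Pi_j=\prod_{i=0}^{j-1}C_2d^{2(r+i)}=\exp(O(rj^2))$. For fixed $r$ we have $r+J\le r_*$, so we may iterate (7) $J$ times. Since $\lambda^Jr^2\ge(\log n)^2$, (8) then gives
$$\Gamma(r,r^2,t)\le\sum_{j=1}^J\Pi_j\,e^{-3c\lambda^{j-1}r^2}D(t-jT_0)+(J+2)\Pi_Jn^{-9}.$$
If $r$ is large, then $\Pi_je^{-3c\lambda^{j-1}r^2}\le16^{-j}$ for every $j\ge1$. For fixed $r$, $(J+2)\Pi_J=n^{o(1)}$. ∎

## 6. Influence of a well-wired boundary

A ball has *core radius* $h\ge1$ if $\Lambda_r(v)\setminus\Lambda_h(v)$ is a vertex-disjoint union of complete $d$-ary trees of height $r-h$, one rooted at each vertex of $\Sigma_h(v)$. Heights in these trees are measured from $\Sigma$.

Fix $\theta\in(0,\frac12)$ so small that, for every $j$, a set of size $j$ has at most $e^{cj/(4d)}$ subsets of size at most $\theta j$. Let $\ell$ be the least integer with $d^\ell\ge2r^2$.

Call $W\subseteq\Sigma$ *dense* if it contains more than $\theta d^\ell$ of the $d^\ell$ descendants in $\Sigma$ of each vertex of height $\ell$. Let $\mathcal F_{v,r}$ consist of all sets obtained from one of these descendant sets by deleting at most $\theta d^\ell$ vertices. Then $W$ is dense exactly when it meets every member of $\mathcal F_{v,r}$.

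The members have size at least $r^2$, and there are at most $3d^re^{cr^2/2}$ of them. So $\mathcal F_{v,r}$ is an $r^2$-family when $r$ is large.

Let $\mu^W$ be the random-cluster measure on $(B,\Lambda)$ with $W$ wired. The symbol $\leftrightarrow$ denotes connection by an open path in $\Lambda$.

**Lemma 10.** *Fix $h\ge1$ and $\zeta>0$, and let $r$ be sufficiently large. Suppose the ball has core radius $h$, and $W\subseteq W'\subseteq\Sigma$ with $W$ dense. Then, for every edge $e\ni v$ and every $A\subseteq B$, both*
$$\mu^{W'}(e\text{ open})-\mu^W(e\text{ open})\qquad\text{and}\qquad\mu^{W'}(v\leftrightarrow W'\cup A)-\mu^W(v\leftrightarrow W\cup A)$$
*are at most $\zeta d^{-r}|W'\setminus W|$.*

*Proof.* Supersets of dense sets are dense, so we may assume $W'=W\cup\{u\}$.

**Reduction to $A=\emptyset$.** For $C\ni v$, let $\pi_W(C)$ be the $\mu^W$-probability that $C$ is the cluster of $v$ and avoids $W$. If $C\cap W=\emptyset$, this is $\mu^W(\text{no open edge leaves }C)$ times a factor that does not depend on $W$. Hence $\pi_{W'}(C)\le\pi_W(C)$ for every $C$. The second difference in the lemma equals $\sum_{C:\,C\cap A=\emptyset}(\pi_W(C)-\pi_{W'}(C))$, so it is largest when $A=\emptyset$.

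**The recursion.** Say that an edge with parameter $p_e$ has *strength* $-\log(1-p_e)$. By the series and parallel laws [Gr, Section 3.8], the subtree below a vertex $z$ is equivalent to one edge from $z$ to the wired vertex. Its strength $x_z$ is $\infty$ on $W$ and $0$ on $\Sigma\setminus W$. At other vertices, with $w=p/(1-p)$,
$$x_z=\sum_{y\text{ child of }z}\phi(x_y),\qquad\phi(x)=\log\frac{(1+w)e^x+q-1}{e^x+w+q-1}.$$

The function $\phi$ is increasing and bounded, $\phi(0)=0$, and
$$\frac1{\phi'(x)}=\frac{((1+w)e^x+q-1)(e^x+w+q-1)}{w(w+q)e^x}.$$
This expression is strictly convex, tends to infinity, and equals $1/\hat p<d$ at $x=0$. So there is $x_1>0$ such that $d\phi'>1$ on $[0,x_1)$, $d\phi'(x_1)=1$, and $\phi'$ is strictly decreasing on $[x_1,\infty)$. Choose $x_2>x_1$ such that $d\phi(x)>x$ on $(0,x_2]$, and put $\beta=d\phi'(x_2)<1$.

**Lower bound on strengths.** Let $z$ have height $\ell$. In the model on its subtree, $z$ is connected to $W$ with probability at most $1-e^{-x_z}\le x_z$. That model dominates Bernoulli$(\hat p)$ percolation. In the latter, $z$ reaches $\Sigma$ with probability at least $\vartheta>0$, the survival probability of the $\mathrm{Bin}(d,\hat p)$ branching process. A uniformly chosen reached vertex of $\Sigma$ is, by symmetry, uniform among the descendants of $z$ in $\Sigma$. Since $W$ is dense, $x_z\ge\theta\vartheta$.

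Iterating $x\mapsto d\phi(x)$ now gives a constant $j_0$ such that $x_z\ge x_2$ at all heights at least $\ell+j_0$.

**Contraction.** Adding $u$ to $W$ raises the strengths only along the path from $u$ to the core. At height $\ell+j_0$ the increase is at most $\phi(\infty)$. At each further level it is multiplied by at most $\beta/d$. So exactly one strength on $\Sigma_h(v)$ can change, and it changes by at most
$$\phi(\infty)(\beta/d)^{r-h-\ell-j_0}=o(d^{-r})\qquad(r\to\infty),$$
because $\ell=O(\log r)$.

Finally, the probability of any event in the reduced graph is $q$-Lipschitz in each strength. Indeed, the law of the other edges given the state of an edge $e'$ does not depend on $p_{e'}$. The edge is open with probability $p_{e'}/(p_{e'}+q'(1-p_{e'}))$, for some $q'\in[1,q]$ that does not depend on $p_{e'}$. This has derivative at most $q$ in $p_{e'}$, and $p_{e'}$ is $1$-Lipschitz in the strength. ∎

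## 7. Proof of Theorem 1

### Choice of balls

Put $\zeta=1/(16C_1(M+3))$. Choose a constant $r_1\ge r_0$ large enough for Section 6 with $h=1$. Then choose a constant $r_2>r_1+1$ large enough for Section 6 with $h=r_1+1$.

For each $v$, use radius $r=r_1$ if $\Lambda_{r_1}(v)$ is a tree, and $r=r_2$ otherwise. In the first case the core radius is $1$. In the second, the only non-tree edge of the ball lies in $\Lambda_{r_1}(v)$, so the core radius is $r_1+1$. Lemma 10 applies in both cases.

In each unit of time, all edges of $\Lambda$ ring with last mark at most $\hat p$ with probability bounded below. So there is a constant $T$ such that
$$\|P_T^\Lambda f-\mu_\Lambda f\|_\infty\le\zeta d^{-r}\tag{9}$$
for all these balls and all $f$ with values in $[0,1]$.

### A pointwise bound

Let $f\in\mathcal O_v$. Take $S$ to be its target set if $f=g_{v,S}$, and $S=\emptyset$ if $f$ is an edge indicator. Let $X$ be good, let $Y\subseteq X$, and write $N=N_{v,r,S}(X,Y)$. We claim that
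$$P_T^\Lambda f(X)-P_T^\Lambda f(Y)\le(M+3)\zeta d^{-r}N+\mathbf 1\{Y\text{ fails }\mathcal F_{v,r}\text{ and the views differ}\}.\tag{10}$$

If the views agree, the left side is zero by Lemma 7. So we may assume that they differ, which gives $N\ge1$, and that $Y$ does not fail $\mathcal F_{v,r}$. Then some large cluster of $Y\setminus\Lambda$ has a dense contact set $W$.

Let $W'$ consist of $W$, the discrepant vertices, and the contacts counted in Lemma 6(b). Then $|W'\setminus W|\le N+M\le(M+1)N$.

Consider any $u\in\Sigma\setminus W'$. Since $u$ is not discrepant, $Y\setminus\Lambda$ has only one large cluster, and so the cluster of $u$ in $Y\setminus\Lambda$ is small. Its cluster in $X\setminus\Lambda$ is therefore also small, and has $u$ as its only contact. Both or neither of these two clusters meet $S$.

Thus the partition induced by $Y$ is at least as coarse as wiring $W$, and the one induced by $X$ is at least as fine as wiring $W'$. Let $A$ consist of $S\cap B_{r-1}(v)$ and those $u\in\Sigma\setminus W'$ whose clusters meet $S$. Then
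$$\mu_\Lambda g_{v,S}(Y)\ge\mu^W(v\leftrightarrow W\cup A),\qquad\mu_\Lambda g_{v,S}(X)\le\mu^{W'}(v\leftrightarrow W'\cup A),$$
where the second inequality also uses Lemma 6(a). The corresponding inequalities for an edge indicator follow from monotonicity alone.

Lemma 10 gives $\mu_\Lambda f(X)-\mu_\Lambda f(Y)\le(M+1)\zeta d^{-r}N$. Applying (9) twice proves (10).

### The upper bounds

For each $v$, take $f\in\mathcal O_v$ attaining $b_{t+T}(v)$. By (1), $b_{t+T}(v)\le\delta_t(P_T^\Lambda f)$. Apply (10) and (3) and sum over $v$, using Lemma 8 and Proposition 9 for each of the two radii. For $t\ge(J+1)T_0$ this gives
$$D(t+T)\le\tfrac18D(t)+2\sum_{j=1}^J16^{-j}D(t-jT_0)+3n^{-8}.\tag{11}$$

Choose $\gamma>0$ with $e^{\gamma T}\le2$ and $e^{\gamma T_0}\le2$, and put $t_0=(J+1)T_0+T=O(\log\log n)$. Then
$$D(t)\le ne^{-\gamma(t-t_0)}+6n^{-8}\qquad\text{for all }t\ge0.$$
This is trivial for $t\le t_0$. It extends by (11), in steps of length $T$, because $2(\frac18+\frac27)<1$ and $6(\frac18+\frac2{15})+3<6$.

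Hence $\mathbb P(X_{t_1}\ne Y_{t_1})\le\Delta D(t_1)\le n^{-7}$ for some $t_1=O(\log n)$.

The number of updates by time $t_1$ is Poisson with mean $mt_1$, independent of the embedded discrete chains. It is at most $k=\lceil2mt_1\rceil$ with probability at least $1/2$. So all the discrete chains have coalesced by step $k$, except with probability $2n^{-7}$. This proves $t_{\rm mix}=O(n\log n)$.

The $k$-th power of the second eigenvalue is at most twice the worst-case total-variation distance at step $k$. Thus $(1-1/t_{\rm rel})^k\le4n^{-7}$, and $t_{\rm rel}=O(n)$.

### The lower bounds

The Dirichlet form of an edge indicator is at most $1/m$ times its variance, so $t_{\rm rel}\ge m$.

The Dirichlet form of $|\omega|$ is at most $1$, so $\operatorname{Var}_\mu|\omega|\le t_{\rm rel}=O(n)$. Fix $\alpha\in(0,\frac12)$. Run the discrete chain $X$ from $E$, coupled with a stationary chain $Z$, for $k=\lfloor(\frac12-\alpha)m\log m\rfloor$ steps.

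Let $R$ be the set of edges never updated. Its size has mean $(1+o(1))m^{1/2+\alpha}$ and variance at most its mean. The configuration $Z_0$ is independent of $R$ and is dominated by Bernoulli$(p)$ percolation. So, with probability $1-o(1)$,
$$|X_k|\ge|Z_k|+|R\setminus Z_0|\ge\mathbb E_\mu|\omega|+\tfrac{1-p}4\,m^{1/2+\alpha}.$$
By Chebyshev's inequality, such a value of $|\omega|$ has $\mu$-probability $o(1)$. Hence $t_{\rm mix}>k$. Since $\alpha$ is arbitrary, this and Lemma 3 complete the proof of Theorem 1. ∎

## 8. Proof of Theorem 2

Let $\mathcal T$ be the tree, with root $o$. Below each leaf attach an infinite $d$-ary tree of *permanent* edges. These are always open, have no clocks, and always count as fresh. Call a cluster large if it is infinite, and regard all large clusters as one cluster. The dynamics on the edges of $\mathcal T$ is then exactly the wired dynamics.

Take balls in the extended tree, with centres in $\mathcal T$. Sums over centres and the sum defining $D(t)$ run over $V(\mathcal T)$. Take $S=\emptyset$ throughout, put $M=1$, and call every configuration good. We check each input to (11).

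**Lemmas 6–8.** A finite union of small clusters is small. Each $\omega\setminus\Lambda$ has one large cluster, and each of its small clusters has at most one contact. These facts replace Lemma 6, with $U=\emptyset$. A vertex of $\Sigma$ with a small cluster is an internal vertex of $\mathcal T$, so none of its edges is permanent. The proofs of Lemmas 7 and 8 therefore apply unchanged.

**Proposition 9.** Every vertex except possibly $o$ has degree $\Delta$. So a set $F\subseteq\Sigma$ has at least $d|F|-1$ children, and (6) holds at every radius. Steps 1 and 3 are unchanged. In Step 2, iterate (6) indefinitely. Every $F\in\mathcal F$ then meets an infinite cluster of $\xi\setminus\Lambda$, except with probability $\sum_{i\ge0}e^{-3c\lambda^ik}\le n^{-10}$.

**Lemma 10.** Use radius $r_1$ if $o\notin B_{r_1}(v)$, and $r_2$ otherwise. The core radii are again $1$ and $r_1+1$. The lemma is needed only with $A=\emptyset$ and with $W'\setminus W$ consisting of internal vertices of $\mathcal T$. The path from such a vertex to $v$ has no permanent edge, so the recursion along it is unchanged. Permanent edges elsewhere only increase strengths, and the proof used only lower bounds on strengths.

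So (10) and (11) hold, and the rest of Section 7 applies verbatim. ∎

## References

[ABS] N. Alon, I. Benjamini, A. Stacey. Percolation on finite graphs and isoperimetric inequalities. *Ann. Probab.* 32 (2004).

[BCŠV] A. Blanca, Z. Chen, D. Štefankovič, E. Vigoda. The Swendsen–Wang dynamics on trees. *Random Structures Algorithms* 62 (2023).

[BG21] A. Blanca, R. Gheissari. Random-cluster dynamics on random regular graphs in tree uniqueness. *Comm. Math. Phys.* 386 (2021).

[BG25] A. Blanca, R. Gheissari. On the tractability of sampling from the Potts model at low temperatures via random-cluster dynamics. *Probab. Theory Related Fields* (2025).

[BGPZ] A. Blanca, R. Gheissari, H. Park, X. Zhang. Uniqueness and mixing in the low-temperature random-cluster model on trees and random graphs. arXiv:2604.20693.

[Bo] B. Bollobás. The isoperimetric number of random regular graphs. *European J. Combin.* 9 (1988).

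[CGG+] A. Coja-Oghlan, A. Galanis, L. A. Goldberg, J. B. Ravelomanana, D. Štefankovič, E. Vigoda. Metastability of the Potts ferromagnet on random regular graphs. *Comm. Math. Phys.* 401 (2023).

[CP] D. Chen, Y. Peres, with an appendix by G. Pete. Anchored expansion, percolation and speed. *Ann. Probab.* 32 (2004).

[GJ] H. Guo, M. Jerrum. Random cluster dynamics for the Ising model is rapidly mixing. *Ann. Appl. Probab.* 28 (2018).

[Gr] G. Grimmett. *The Random-Cluster Model.* Springer, 2006.

[GŠ] A. Galanis, D. Štefankovič. Low-temperature sampling via equilibrium disagreements. arXiv:2611.08416.

[Hä] O. Häggström. The random-cluster model on a homogeneous tree. *Probab. Theory Related Fields* 104 (1996).

[Li] Z. Li. Near linear mixing of random-cluster Glauber dynamics on random regular graphs. arXiv:2611.05794.

[MS] E. Mossel, A. Sly. Exact thresholds for Ising–Gibbs samplers on general graphs. *Ann. Probab.* 41 (2013).

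[PW] Y. Peres, P. Winkler. Can extra updates delay mixing? *Comm. Math. Phys.* 323 (2013).
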